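\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\bdy}{\partial}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\tHFa}{\underline{\HFa}}
\newcommand{\tCFa}{\underline{\widehat{\mathit{CF}}}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\tCFDa}{\underline{\CFDa}}
\newcommand{\tCFAa}{\underline{\CFAa}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\PMC}{\mathcal{Z}}
\newcommand{\DT}{\boxtimes}
\newcommand{\bLambda}{\mathbf{\Lambda}}
\newcommand{\SpinC}{\mathrm{spin}^c}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\nbd}{\mathrm{nbd}}
\DeclareMathOperator{\Mor}{Mor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
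\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\begin{document}
\title[Compressing disks via the exact triangle]{Bordered Floer homology and
compressing disks, via the exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Lipshitz proved that bordered Floer homology determines whether the
boundary of a $3$-manifold has a homologically essential compressing disk. Their
proof quotes a non-vanishing theorem of Ni's, which rests on taut foliations and
symplectic $4$-manifolds. We give a short proof that includes the non-vanishing,
deducing it from the surgery exact triangle, the adjunction inequality, and the
existence of sutured hierarchies. The new step is to splice in two torus knot
exteriors.
\end{abstract}

\maketitle
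\tableofcontents

\section{Introduction}\label{sec:intro}
Since Ozsv\'ath and Szab\'o showed that Heegaard Floer homology determines the
Thurston norm~\cite{OSgenus}, many detection results have been drawn from the
principle that the Floer homology of an irreducible $3$-manifold cannot vanish.
This paper gives a simpler proof of one of them, Alishahi and Lipshitz's
criterion for the existence of a compressing disk, together with the
non-vanishing theorem behind it. The latter concerns coefficients in the Novikov
field $\Lambda$ over $\Ftwo$:

\begin{theorem}[{\cite[Theorem 1.1]{AL}}]\label{thm:spheres}
Let $X$ be a closed, connected, oriented $3$-manifold and let
$\omega\in H^2(X;\RR)$. The group $\tHFa(X;\Lambda_\omega)$ vanishes exactly
when $\omega$ is nonzero on some embedded $2$-sphere.
\end{theorem}

Call a properly embedded disk $D\subset Y$ a \emph{homologically essential
compressing disk} if $[\bdy D]\neq0$ in $H_1(\bdy Y)$. The main theorem is:

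\begin{theorem}[{\cite[Theorem 1.3]{AL}}]\label{thm:main}
To each pointed matched circle $\PMC$ one can associate a type $\mathit{DA}$
bimodule $\bLambda(\PMC)$ over $\Alg(\PMC)$ so that, for every bordered
$3$-manifold $(Y,\phi\colon F(-\PMC)\to\bdy Y)$,
\[
 H_*\Mor_{\Alg(\PMC)}\bigl(\CFDa(Y,\phi),\,\bLambda(\PMC)\DT\CFDa(Y,\phi)\bigr)=0
\]
exactly when $Y$ contains a homologically essential compressing disk.
\end{theorem}

The difficulty in both theorems is non-vanishing for closed, irreducible
manifolds with $b_1>0$. We know of three earlier approaches to results of this
kind. All begin with Gabai's sutured manifold theory~\cite{Gabai} and then add a
substantial further ingredient.
\begin{itemize}
\item Alishahi and Lipshitz quote a theorem of
Ni's~\cite[Theorem 3.6]{NiSpheres}. Following~\cite{OSgenus}, its proof passes
from a hierarchy to a taut foliation, then to a fillable contact
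structure~\cite{ET}, and then to a closed symplectic $4$-manifold, whose
invariant is shown to be nonzero using Lefschetz pencils.
\item Juh\'asz proved non-vanishing for balanced sutured manifolds from his
surface decomposition formula~\cite{Juhasz}. In instanton homology, Kronheimer
and Mrowka passed from sutured to closed manifolds by doubling and applying an
excision theorem~\cite[Theorem 7.21]{KM}.
\item Closest to this paper, Ni~\cite{NiInternal} works entirely with closed
manifolds. He uses Gabai's internal hierarchy theorem, which turns a Haken
manifold into the product of a surface and a circle by repeated cutting and
regluing. The details of that theorem occupy the first half
of~\cite{NiInternal}.
\end{itemize}

We follow Gabai and Ni's plan of regluing until the manifold fibers, but allow
one more move. The exact triangle shows that, if Floer homology vanishes in the
extremal grading for a surface $F$, then it still vanishes after a torus knot
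exterior is spliced in along a nonseparating curve parallel to $F$. Two such
splices produce a surface whose complement is a fixed taut sutured manifold
together with a product region of arbitrarily large genus. With that much room,
each surface in an ordinary sutured hierarchy can be closed up by hand. So we need
no foliations, contact or symplectic geometry, sutured Floer homology, excision,
or internal hierarchy. The only non-vanishing statements we quote are two Euler
characteristic formulas and the computation for $S^1\times S^2$.

The splicing step appears to be new, but the other ideas have precedents.
Invariance under regluing goes back to
Ozsv\'ath-Szab\'o~\cite[Theorem 5.2]{OSsymp}, and appears with twisted
coefficients in~\cite{AP,NiSpheres}. Closures of sutured manifolds, and the idea
of closing up a decomposing surface inside one, come from Ghiggini~\cite{Ghiggini},
Ni~\cite{NiFibred} and Kronheimer-Mrowka~\cite{KM};
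Section~\ref{sec:closures} is a variant of~\cite[Proposition 6.9]{KM}. Ni uses
connected sums with fibered knots of large genus, for a different purpose,
in~\cite{NiSpheres}. The bimodule $\bLambda(\PMC)$, the passage to the double of
$Y$, and the reduction to prime summands are from~\cite{AL}, as is the use of
minors in Lemma~\ref{lem:minors}, which is credited there to Addington.

Section~\ref{sec:background} states the results we quote.
Section~\ref{sec:nonvanishing} proves Theorem~\ref{thm:spheres}, and
Section~\ref{sec:detect} deduces Theorem~\ref{thm:main}.

\begin{convention}
Manifolds are compact and oriented, and closed or bordered $3$-manifolds are
connected. Surfaces in $3$-manifolds are embedded and oriented, hence
co-oriented. We write $g(\cdot)$ for genus and $I$ for $[-1,1]$.
\end{convention}

\section{Background}\label{sec:background}

\subsection{Novikov coefficients}
Let $\Lambda$ be the field of formal sums $\sum_i c_it^{r_i}$ with
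$c_i\in\Ftwo$, $r_i\in\RR$ and $r_i\to\infty$. For a closed $3$-manifold $X$
with $\SpinC$-structure $\s$, the totally twisted complex $\tCFa(X,\s)$ is free
of finite rank over $\Ftwo[H_2(X)]$~\cite[Section 8]{OSprop}. Given
$\omega\in H^2(X;\RR)$, the substitution $e^\alpha\mapsto t^{\omega(\alpha)}$
yields a complex with homology $\tHFa(X,\s;\Lambda_\omega)$. Concretely, one
counts a disk $\varphi$ with weight $t^{w(\varphi)}$, where $w$ is any real-valued
function on classes missing the basepoint which is additive under concatenation
and equals $\omega$ on periodic domains. Changing $w$ only rescales the
generators. Omitting $\s$ means summing over all $\s$. For an oriented knot
$\eta\subset X$, we write $\Lambda_\eta$ for the coefficients twisted by the
Poincar\'e dual of $\eta$.

\begin{lemma}\label{lem:minors}
\begin{enumerate}
\item If $\HFa(X,\s;\Ftwo)=0$ then $\tHFa(X,\s;\Lambda_\omega)=0$ for all
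$\omega$.
\item If $b_1(X)>0$ and $\tHFa(X;\Lambda_\omega)=0$ for some $\omega$, then
$\tHFa(X;\Lambda_\eta)=0$ for some knot $\eta$ of infinite order in $H_1(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $d$-dimensional complex over a field is acyclic exactly when its differential
has a nonzero minor of size $d/2$. Consider the minors of that size over
$\Ftwo[H_2(X)]$. For~(1), a minor which is nonzero after setting $t=1$ was nonzero
before. For~(2), take a nonzero minor, and choose a nonzero homomorphism
$H_2(X)\to\ZZ$ with distinct values on its finitely many monomials. This
homomorphism is intersection with a knot $\eta$.
\end{proof}

We use the following standard properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:sum} \emph{Connected sums}
(\cite[Proposition 6.1]{OSprop}, \cite[Section 2.2]{AP}). The twisted group of
$(X_1\#X_2,\s_1\#\s_2)$ is the tensor product over $\Lambda$ of those of the
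$(X_i,\s_i)$. The twisted complex of $S^1\times S^2$ is
$1+t^{\omega(S^2)}\colon\Lambda\to\Lambda$. In particular,
$\tHFa(X;\Lambda_\omega)=0$ if $\omega$ is nonzero on an embedded sphere, since
that sphere is nonseparating and so lies in an $S^1\times S^2$ summand.

\item\label{H:adj} \emph{Adjunction.} If $\tHFa(X,\s;\Lambda_\omega)\neq0$ and
$G\subset X$ is a closed, connected surface of positive genus, then
$\langle c_1(\s),[G]\rangle\leq-\chi(G)$. By Lemma~\ref{lem:minors}(1), this
follows from the untwisted case~\cite[Theorem 7.1, Proposition 2.1]{OSprop}.

\item\label{H:tri} \emph{Exact triangle}~\cite[Theorem 3.1]{AP}. Let $N$ be a
connected $3$-manifold bounded by a torus, $\eta\subset N$ a knot, and
$r_1,r_2,r_3$ slopes at pairwise distance one. The groups
$\tHFa(N(r_i);\Lambda_\eta)$ of the three Dehn fillings form an exact triangle.
The maps are induced by cobordisms containing $N\times I$, so they preserve the
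restriction of $\SpinC$-structures to $N$. (The proof in~\cite{AP} is written
with real coefficients and applies equally mod~$2$. Alternatively, combine the
exact sequence of solid tori in~\cite[Section 11.2]{LOT}
with~\eqref{eq:pairing} below.)

\item\label{H:chi} \emph{Euler characteristics}
\cite[Proposition 5.1, Corollary 1.3]{OSprop}. If $b_1(X)=0$ then
$\chi(\HFa(X))=|H_1(X)|$. If $X$ is $0$-surgery on the $(2,2g+1)$ torus knot,
$g\geq2$, and $c_1(\s)$ is $2g-2$ times a generator of $H^2(X)$, then
$\chi(\mathit{HF}^+(X,\s))=\pm1$. Hence
$\HFa(X,\s;\Ftwo)\neq0$~\cite[Proposition 2.1]{OSprop}.
\end{enumerate}

\subsection{Sutured manifolds}
We use Gabai's sutured manifolds and sutured decompositions~\cite{Gabai}, with
annular sutures only. Thus $\bdy M=R_+\cup\gamma\cup R_-$, where $\gamma$ is a
union of annuli, $R_+$ is co-oriented out of $M$, and $R_-$ is co-oriented into
$M$. To \emph{decompose} along a surface $S$ is to cut along it and add the two
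copies of $S$ to $R_\pm$ according to their co-orientations.

A sutured manifold is \emph{balanced} if it has no closed components, each
boundary component contains a suture, and $\chi(R_+)=\chi(R_-)$. For a surface
$G$, let $x(G)$ be the sum of $\max(0,-\chi)$ over its components. Then
$(M,\gamma)$ is \emph{taut} if $M$ is irreducible and $R_\pm$ are incompressible
and minimize $x$ in their class in $H_2(M,\gamma)$. We quote one purely
topological theorem about these objects.

\begin{theorem}[Gabai]\label{thm:hierarchy}
A taut, balanced sutured manifold can be reduced to a product
$(R\times I,\bdy R\times I)$ by finitely many sutured decompositions. Each
decomposing surface $S$ can be chosen to have no closed components, and so that
every circle of $\bdy S$ meets both $R_+$ and $R_-$.
\end{theorem}
This is~\cite[Theorem 4.2]{Gabai}, as restated in~\cite[Theorem 8.2]{Juhasz}. The
last condition is arranged by pushing fingers of $\bdy S$ across the sutures,
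without changing the decomposed manifold~\cite[Lemma 4.5]{Juhasz}.

\subsection{Bordered Floer homology}\label{sec:bordered}
Our notation is that of~\cite{LOT}. If $\PMC$ has genus $k$, each strand diagram
$a\in\Alg(\PMC)$ has a support $[a]\in\ZZ^{4k-1}$. Support is additive under
nonzero products and is preserved by the differential.

Fix an admissible bordered Heegaard diagram for $(Y,\phi)$. A domain
$B\in\pi_2(\x,\y)$ has multiplicities $\bdy^\bdy B\in\ZZ^{4k-1}$ along the
boundary, and each term $a\otimes\y$ that it contributes to $\delta^1(\x)$ in
$\CFDa(Y)$ has $[a]=\bdy^\bdy B$. On $\pi_2(\x,\x)\cong H_2(Y,\bdy Y)$ we have
$\bdy^\bdy=\iota\circ\bdy$, where $\iota\colon H_1(\bdy Y)\to\ZZ^{4k-1}$ is the
injection determined by $\phi$.

The totally twisted module $\tCFDa(Y)$~\cite[Section 6.4]{LOT} has generators
$e^{B_0}\x$, where $B_0\in\pi_2(\x_0,\x)$ and $\x_0$ is a base generator in the
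$\SpinC$-structure of $\x$. The term above becomes $a\otimes e^{B_0*B}\y$, and
$H_2(Y,\bdy Y)$ acts by concatenation at $\x_0$. We need two pairing theorems. For
$X=(-Y)\cup_\bdy Y$ there is a homotopy equivalence of
$\Ftwo[H_2(X,\bdy Y)]$-modules
\begin{equation}\label{eq:pairing}
 \tCFAa(-Y)\DT\tCFDa(Y)\simeq\tCFa\bigl(X;\Ftwo[H_2(X,\bdy Y)]\bigr),
\end{equation}
where $H_2(X,\bdy Y)=H_2(-Y,\bdy Y)\oplus H_2(Y,\bdy Y)$
\cite[Theorem 9.44]{LOT}. Also, for a type $D$ structure $\mathcal N$,
\begin{equation}\label{eq:duality}
 \Mor_{\Alg(\PMC)}(\CFDa(Y),\mathcal N)\simeq\CFAa(-Y)\DT\mathcal N
\end{equation}
\cite[Theorem 2, Proposition 2.7]{LOThom}.

\section{Non-vanishing for closed manifolds}\label{sec:nonvanishing}
By a \emph{pair} $(X,F)$ we mean a closed $3$-manifold $X$ and a closed, connected
surface $F\subset X$ of positive genus. For a knot $\eta\subset X$, set
\[
 H(X|F;\eta)=\bigoplus_{\langle c_1(\s),[F]\rangle=-\chi(F)}
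 \tHFa(X,\s;\Lambda_\eta).
\]

\begin{definition}
The pair $(X,F)$ is \emph{null} if $H(X|F;\eta)=0$ for some knot $\eta$, where we
require $\eta\cdot F\neq0$ if $F$ is a torus.
\end{definition}

We will turn a counterexample to Theorem~\ref{thm:spheres} into a null pair which
fibers.

\subsection{Operations on null pairs}

\begin{lemma}\label{lem:sum}
Let $(X,F)$, $(X,G)$ and $(X,F')$ be pairs with $[F']=[F]+[G]$,
$\chi(F')=\chi(F)+\chi(G)$ and $g(F')\geq2$. If $(X,F)$ is null then so is
$(X,F')$.
\end{lemma}
\begin{proof}
The inequality~\ref{H:adj} for $F'$ is the sum of the inequalities for $F$ and
$G$. Equality for $F'$ therefore forces equality for $F$, so
$H(X|F';\eta)\subset H(X|F;\eta)$.
\end{proof}

\begin{lemma}\label{lem:splice}
Let $(X,F)$ be null and let $K$ be a nonseparating curve on a parallel copy of
$F$. The pair remains null after
\begin{enumerate}
\item replacing $\nbd(K)$ by a solid torus, glued in any way;
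\item replacing $\nbd(K)$ by a torus knot exterior, glued in any way; or
\item cutting along $F$ and regluing by any orientation-preserving
diffeomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\eta$ as in the definition, disjoint from $\nbd(K)$, and let
$N=X\setminus\nbd(K)$. Say that a closed manifold $X'\supset N$ \emph{vanishes} if
$H(X'|F;\eta)=0$. Consider the fillings of a manifold which contains $N$ and is
bounded by a torus. By~\ref{H:tri}, if two vertices of a Farey triangle give
vanishing fillings then so does the third. Any two Farey triangles are joined by a
chain of adjacent ones, so:
\begin{equation}\label{eq:farey}
\text{if two fillings at distance one vanish, then all fillings vanish.}
\end{equation}

(1) The meridional filling of $N$ is $X$, which vanishes. In the filling along the
surface framing of $K$, the class $[F]$ is represented by a connected surface of
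genus $g(F)-1$. So this filling also vanishes, by~\ref{H:adj} if $g(F)\geq2$ and
by~\ref{H:sum} if $g(F)=1$. Apply~\eqref{eq:farey}.

(2) A torus knot exterior $E$ is Seifert fibered over a disk with two singular
fibers. Drill out one of them, and let $f$ be the slope of a regular fiber on the
new boundary torus. Refilling along a slope at distance one from $f$ turns $E$
into a solid torus. Refilling along $f$ turns $E$ into the connected sum of a
solid torus and a lens space. After gluing to $N$, both fillings vanish, by~(1)
and~\ref{H:sum}. By~\eqref{eq:farey}, so does the filling $N\cup E$.

(3) Regluing by a Dehn twist along $K$, or by its inverse, is a case of~(1). Such
twists generate the mapping class group of $F$.
\end{proof}

\begin{lemma}\label{lem:fibered}
If $F$ is a fiber of a fibration $X\to S^1$ and $g=g(F)\geq2$, then $(X,F)$ is not
null.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:splice}(3) we may choose the monodromy, so take $X$ to be
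$0$-surgery on the $(2,2g+1)$ torus knot. Let $\s$ satisfy
$\langle c_1(\s),[F]\rangle=2g-2$. Since $b_1(X)=1$, any $\omega$ equals
$r\,c_1(\s)$ for some $r\in\RR$. The Maslov index $\mu$ agrees with $c_1(\s)$ on
periodic domains, so we may use the weight function $w=r\mu$. The twisted
differential is then $t^r$ times the untwisted one, and its homology is nonzero
by~\ref{H:chi}.
\end{proof}

\subsection{Closures of sutured manifolds}\label{sec:closures}
Cutting a pair $(X,F)$ along $F$ gives a manifold $W$ bounded by two copies
$F_\pm$ of $F$. We regard $W$ as a sutured manifold with $R_\pm=F_\pm$ and no
sutures.

\begin{definition}
The pair $(X,F)$ is a \emph{closure} of $(M,\gamma)$ with \emph{auxiliary
surface} $T$ if $W=M\cup(T\times I)$, where $\bdy T\times I$ is glued to $\gamma$
and $F_\pm=R_\pm\cup(T\times\{\pm1\})$.
\end{definition}

\begin{lemma}\label{lem:decompose}
Let $(X,F)$ be null. Let $S\subset W$ be a properly embedded surface with no
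closed components and with $n\leq g(F)$ boundary circles. Suppose that $\bdy S$
meets both $F_+$ and $F_-$ and disconnects neither. Then the result $W_S$ of
decomposing $W$ along $S$ has a null closure whose auxiliary surface $P$ is
connected, of genus $g(F)-n+1$.
\end{lemma}
\begin{proof}
Let $C_\pm=\bdy S\cap F_\pm$, co-oriented in $F_\pm$ by the normal to $S$. Write
$F=P\cup Q$, where $P$ and $Q$ are connected and meet along $n$ circles, and $Q$
is planar. Then $g(P)=g(F)-n+1\geq1$. Divide the $n$ circles into two families,
of sizes $|C_+|$ and $|C_-|$. Neither family alone disconnects $F$. So, by the
classification of surfaces, there are orientation-preserving identifications of
$F_+$ and $F_-$ with $F$ taking $C_+$ to the first family, co-oriented out of $P$,
and $C_-$ to the second, co-oriented into $P$. Glue up $W$ using these. The
resulting pair $(X',F)$ is null by Lemma~\ref{lem:splice}(3).

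Smooth $F\cup S$ into a co-oriented branched surface. If $F$ is horizontal and
co-oriented upward, then along $C_+$ the surface $S$ arrives from below and bends
away from its normal, while along $C_-$ it arrives from above and bends toward its
normal. In both cases it bends onto $P$. Thus along each of the $n$ circles, the
sectors $S$ and $Q$ merge into $P$. The branched surface therefore carries closed
surfaces with weights
\[
 F=Q+P,\qquad G=S+P,\qquad F'=S+Q+2P.
\]
Every component of $S$ is attached to $P$, so $G$ is connected, of positive genus.
In $F'$, the surface $Q$ is attached to the upper copy of $P$ along $C_+$ and to
the lower copy along $C_-$. So $F'$ is also connected, and $g(F')\geq2g(P)\geq2$.
Homology class and Euler characteristic are additive in the weights, so $(X',F')$
is null by Lemma~\ref{lem:sum}.

The complement of the branched surface is $W_S$, with its sutures at the cusps.
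The complement of $F'$ consists of this together with the region $P\times I$
between the two copies of $P$, attached along the cusps. So $(X',F')$ is the
desired closure.
\end{proof}

\begin{proposition}\label{prop:closures}
For each taut, balanced sutured manifold $(M,\gamma)$ there is an $h\geq2$ so that
no closure of $(M,\gamma)$ with connected auxiliary surface of genus at least $h$
is null.
\end{proposition}
\begin{proof}
We work backward along the decompositions in Theorem~\ref{thm:hierarchy}. Closures
of a product are fibered, so for a product we can take $h=2$, by
Lemma~\ref{lem:fibered}. Suppose, then, that $(M,\gamma)$ decomposes along $S$ to
give $(M',\gamma')$, and that the conclusion holds for $(M',\gamma')$ with
constant $h'$. The surface $S$ meets $\gamma$ in $2m$ arcs, with $m$ crossing in
each direction. Let $h=h'+2m$, and suppose that $(X,F)$ is a null closure of
$(M,\gamma)$ whose auxiliary surface $T$ is connected, with $g(T)\geq h$.

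The arcs $S\cap\gamma\subset\bdy T\times I$ lie over $2m$ points of $\bdy T$. Join
these points in pairs of opposite sign by a union $\delta\subset T$ of $m$
disjoint arcs, so that the surface $T_\delta$ obtained by cutting along $\delta$
is connected. (To find $\delta$, build $T$ from a collar of $\bdy T$ by attaching
$m$ bands at these pairs of points and then capping off with a connected surface.
Every genus $\geq m$ arises this way.) By the choice of signs, the orientation of
$S$ extends over
\[
 \widetilde S=S\cup(\delta\times I)\subset W.
\]

No circle of $\bdy S$ lies in $R_\pm$, so every circle of
$\bdy\widetilde S\cap F_\pm$ contains an arc of $\delta\times\{\pm1\}$. Hence
$\widetilde S$ has at most $2m$ boundary circles. Moreover, each component of
$F_\pm\setminus\bdy\widetilde S$ abuts one of these circles, and so meets the
connected set $(T\setminus\delta)\times\{\pm1\}$. Thus
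$F_\pm\setminus\bdy\widetilde S$ is connected. Lemma~\ref{lem:decompose} now gives
a null closure of $W_{\widetilde S}$ with connected auxiliary surface $P$, where
$g(P)>g(F)-2m\geq h'$.

Decomposing along $\widetilde S$ turns $M$ into $M'$ and turns $T\times I$ into
the product $T_\delta\times I$. So $W_{\widetilde S}$ is obtained by attaching
$T_\delta\times I$ to $M'$ along part of $\gamma'$. Our null closure of
$W_{\widetilde S}$ is therefore also a closure of $(M',\gamma')$, with auxiliary
surface $T_\delta\cup P$. This surface is connected, because $P$ is glued to
$T_\delta$ along the copies of $\delta$, and it has genus at least $h'$. This
contradicts the choice of $h'$.
\end{proof}

\subsection{Irreducible manifolds}
Let $X$ be a closed, irreducible $3$-manifold and $\eta\subset X$ a knot of
infinite order in $H_1(X)$. Among closed, connected surfaces $F\subset X$ with
$\eta\cdot F\neq0$, choose one of least genus $g$. Irreducibility gives $g\geq1$.
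Compressing $F$ would produce such a surface of smaller genus, so $F$ is
$\pi_1$-injective by the loop theorem.

Write a parallel copy of $F$ as $R\cup A$, where $A$ is an annular neighborhood of
a nonseparating curve and $R$ is the closure of its complement. Let
\[
 M=X\setminus\mathrm{int}(R\times I),\qquad\gamma=\bdy R\times I.
\]
This is a balanced sutured manifold, and $R_\pm$ are copies of $R$.

\begin{lemma}\label{lem:taut}
The sutured manifold $(M,\gamma)$ is taut.
\end{lemma}
\begin{proof}
The surface $R$ is connected, not simply connected, and $\pi_1$-injective in $X$.
So $R_\pm$ are incompressible. Also $R$ lies in no ball in $X$, so $M$ is
irreducible.

Let $G$ be a surface representing $[R_\pm]\in H_2(M,\gamma)$. We must show that
$x(G)\geq x(R)=2g-2$. Let $V\subset X$ be a solid torus neighborhood of $A$ which
contains $\gamma$ in its interior and meets $R$ in a collar of $\bdy R$. Make $G$
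transverse to $\bdy V$. The circles of $G\cap\bdy V$ miss the two longitudes
$R\cap\bdy V$, so each is trivial in $\bdy V$ or is a parallel longitude. Remove
the trivial ones by surgering $G$ along disks in $\bdy V$; this does not increase
$x(G)$. The longitudes are essential in $X$, so $G_0=G\setminus\mathrm{int}(V)$
has no disk components, and $x(G_0)\leq x(G)$.

The surfaces $G_0$, $R$ and $F$ represent the same class in $H_2(X,V)$. Since $F$
is closed, $\bdy G_0$ is nullhomologous in $V$, so it bounds disjoint annuli
there. Adding these to $G_0$ gives a closed surface $\overline G$ with
$x(\overline G)=x(G_0)$. As $H_2(V)=0$, we have $[\overline G]=[F]$. So some
component of $\overline G$ has nonzero intersection number with $\eta$, and hence
has genus at least $g$. Thus $x(G)\geq x(\overline G)\geq2g-2$.
\end{proof}

\begin{proposition}\label{prop:irreducible}
If $X$ is closed and irreducible and $b_1(X)>0$, then
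$\tHFa(X;\Lambda_\omega)\neq0$ for every $\omega\in H^2(X;\RR)$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:minors}(2), $\tHFa(X;\Lambda_\eta)=0$ for some knot
$\eta$ of infinite order. Choose $F$, $R$, $A$ and $(M,\gamma)$ as above. Then
$(X,F)$ is null.

Fix $\ell\geq2$, and let $K_1$ and $K_2$ be the components of $\bdy A$. Replace a
thin neighborhood of each $K_i$ by a copy $E_i$ of the exterior of the
$(2,2\ell+1)$ torus knot, gluing the Seifert longitude to the surface framing.
Call the result $X'$. Since $K_1$ and $K_2$ can be placed on disjoint parallel
copies of $F$, two applications of Lemma~\ref{lem:splice}(2) show that $(X',F)$ is
null.

Each $E_i$ fibers over the circle, with fiber a surface of genus $\ell$ with one
boundary circle. Cap off $R$ with fibers $T_i\subset E_i$, and cap off $-A$ with
parallel fibers $T_i'\subset E_i$, to get closed, connected surfaces
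\[
 F'=R\cup T_1\cup T_2,\qquad G=(-A)\cup T_1'\cup T_2'.
\]
Since $\bdy R=\bdy(-A)$, the fibers $T_i$ and $T_i'$ are oriented in the same way,
and $T_i-T_i'$ is homologous rel boundary to an annulus in $\bdy E_i$. Hence
$[F']-[G]=[F]$. Also $\chi(F')-\chi(G)=\chi(R)=\chi(F)$, and
$g(F')\geq g(G)=2\ell$. By Lemma~\ref{lem:sum}, $(X',F')$ is null. Cutting $E_i$
along $T_i$ gives $T_i\times I$, so $(X',F')$ is a closure of $(M,\gamma)$ with
auxiliary surface $T_1\amalg T_2$.

To make the auxiliary surface connected, choose nonseparating curves
$c_i\subset T_i$ and apply Lemma~\ref{lem:decompose} to $(X',F')$ and
$S=(c_1\cup c_2)\times I$, with $n=4$. The result is a null closure of
$(M,\gamma)$ whose auxiliary surface is obtained by cutting each $T_i$ along $c_i$
and gluing $P$ to the four new circles. This surface is connected and has genus at
least $2\ell-3$. But $\ell$ is arbitrary, while $(M,\gamma)$ is taut and does not
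depend on $\ell$. This contradicts Proposition~\ref{prop:closures}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
If $\omega$ is nonzero on an embedded sphere then the group vanishes
by~\ref{H:sum}. Conversely, if $\tHFa(X;\Lambda_\omega)=0$ then, by~\ref{H:sum},
the twisted group of some prime summand of $X$ vanishes. By~\ref{H:chi} this
summand has $b_1>0$, so by Proposition~\ref{prop:irreducible} it is not
irreducible. It is therefore $S^1\times S^2$, and $\omega(S^2)\neq0$
by~\ref{H:sum}.
\end{proof}

\section{Bordered Floer homology detects compressing disks}\label{sec:detect}
We use the same bimodule as Alishahi and Lipshitz. Let $\PMC$ have genus $k$, and
fix an injective homomorphism $\psi\colon\ZZ^{4k-1}\to\RR$.

\begin{definition}
The bimodule $\bLambda(\PMC)$ is the $\Lambda$-vector space with basis the basic
idempotents of $\Alg(\PMC)$. Its only nonzero operation is the $\Lambda$-linear
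map
\[
 \delta^1_2(i\otimes a)=a\otimes t^{\psi([a])}j,
\]
where $a$ is a strand diagram with left idempotent $i$ and right idempotent $j$.
\end{definition}
The type $\mathit{DA}$ relations hold because support is additive under products
and is preserved by the differential.

Given $(Y,\phi)$, let $X=(-Y)\cup_\bdy Y$. Let $\omega\in H^2(X;\RR)$ be the
composite of the Mayer-Vietoris map $H_2(X)\to H_1(\bdy Y)$ with the injection
$\psi\iota$. Then, for a closed surface $G\subset X$ transverse to $\bdy Y$,
\begin{equation}\label{eq:omega}
 \omega([G])\neq0\iff[G\cap\bdy Y]\neq0\in H_1(\bdy Y).
\end{equation}

\begin{lemma}\label{lem:double}
$H_*\Mor_{\Alg(\PMC)}\bigl(\CFDa(Y),\bLambda(\PMC)\DT\CFDa(Y)\bigr)
\cong\tHFa(X;\Lambda_\omega)$.
\end{lemma}
\begin{proof}
The type $D$ structure $\bLambda(\PMC)\DT\CFDa(Y)$ is $\Lambda\otimes\CFDa(Y)$
with the contribution of each domain $B$ multiplied by $t^{\psi(\bdy^\bdy B)}$.
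Let $\alpha\in H_2(Y,\bdy Y)$ act on $\Lambda$ by $t^{\psi\iota(\bdy\alpha)}$.
Since $\bdy^\bdy$ is additive and equals $\iota\circ\bdy$ on periodic domains, the
map $e^{B_0}\x\otimes1\mapsto t^{\psi(\bdy^\bdy B_0)}\x$ is an isomorphism
\[
 \tCFDa(Y)\otimes_{\Ftwo[H_2(Y,\bdy Y)]}\Lambda\cong\bLambda(\PMC)\DT\CFDa(Y).
\]
Now tensor~\eqref{eq:pairing} with $\Lambda$, letting $H_2(-Y,\bdy Y)$ act
trivially. The right side becomes $\tCFa(X;\Lambda_\omega)$. The left side becomes
$\CFAa(-Y)\DT\bigl(\bLambda(\PMC)\DT\CFDa(Y)\bigr)$, which is homotopy equivalent
to the morphism complex by~\eqref{eq:duality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:double}, Theorem~\ref{thm:spheres} and~\eqref{eq:omega}, the
morphism complex is acyclic exactly when $X$ contains an embedded sphere $S$,
transverse to $\bdy Y$, with $[S\cap\bdy Y]\neq0$ in $H_1(\bdy Y)$. The double of
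a homologically essential compressing disk is such a sphere.

Conversely, given such an $S$, some circle $c$ of $S\cap\bdy Y$ is nonzero in
$H_1(\bdy Y)$. Since $c$ lies on a sphere, it is nullhomotopic in $X$. Folding the
double gives a retraction $X\to Y$, so $c$ is nullhomotopic in $Y$. By Dehn's
lemma, $c$ bounds a properly embedded disk in $Y$.
\end{proof}

\end{document}
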